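\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\def\bv{\boldsymbol v}\def\bw{\boldsymbol w}\def\bu{\boldsymbol u}
\def\by{\boldsymbol y}\def\bb{\boldsymbol b}\def\bg{\boldsymbol g}
\def\ba{\boldsymbol a}\def\bn{\boldsymbol n}\def\bm{\boldsymbol m}
\def\bh{\boldsymbol h}\def\bff{\boldsymbol f}\def\bxi{\boldsymbol\xi}
\def\bB{\mathbb B}\def\bD{\mathbb D}\def\bE{\mathbb E}\def\bG{\mathbb G}
\def\bH{\mathbb H}\def\bI{\mathbb I}\def\bJ{\mathbb J}\def\bM{\mathbb M}
\def\bO{\mathbb O}\def\bS{\mathbb S}\def\bT{\mathbb T}\def\bY{\mathbb Y}
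\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cR{\mathcal R}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cW{\mathcal W}\def\cY{\mathcal Y}
\def\pf{p_{\mathrm f}}\def\pa{\partial}\def\ve{\varepsilon}
\def\Op{\Omega_{\mathrm{per}}}\def\Ln{L^2_{\bn,\diver}}
\def\step#1#2{\medskip\noindent{\bf Step #1.} \textit{#2}}

\begin{document}
\title{On unsteady flows of granular materials activated by the true effective pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional flows of incompressible granular materials whose yield stress is proportional to the difference between the unknown total pressure and the pore pressure. For a class of models containing the Drucker--Prager viscoplastic fluid, the $\mu(I)$-rheology and Schaeffer's equations, we construct long-time spatially periodic weak solutions for every initial velocity of finite energy. They have positive effective pressure and satisfy the local energy equality. They are not unique, even when a large confining pressure is prescribed. For Schaeffer's equations we also treat no-slip containers and determine the relaxation: only the yield inequality and the sign of the dissipation survive weak limits. For the viscoplastic fluid we find the sharp ratio of viscous stress to effective pressure above which a solution is unique.
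\end{abstract}
\maketitle

\section{Introduction}
This paper concerns water-saturated granular materials that obey Terzaghi's principle: their strength is proportional to the effective pressure $p-\pf$, where $p$ is the total pressure and $\pf$ is the pressure of the pore fluid. With the densities and the permeability set to one, the balance equations of \cite{source,old} read
\begin{subequations}\label{system}
\begin{align}
\diver\bv&=0,\\
\pa_t\bv+\diver(\bv\otimes\bv)&=\diver\bS-\nabla p+\bb,\label{mom}\\
\pa_t\pf+\bv\cdot\nabla\pf&=\Delta\pf-\diver\bb+\pa_tp_s+\bv\cdot\nabla p_s.\label{pore}
\end{align}
\end{subequations}
Here $\bv$ is the velocity of the granular matrix and $\bS$ is the symmetric traceless extra stress. The force $\bb$ and the lithostatic pressure $p_s$ are given. Writing $\bD\bv$ for the symmetric part of $\nabla\bv$, we close the system by requiring $p>\pf$ and
\begin{equation}\label{law}
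\begin{aligned}
\bD\bv=\bO&\ \Rightarrow\ |\bS|\le\mu\,(p-\pf),\\
\bD\bv\ne\bO&\ \Rightarrow\ \bS=F(|\bD\bv|,p-\pf)\,\frac{\bD\bv}{|\bD\bv|},
\end{aligned}
\end{equation}
where $\mu>0$ is the friction coefficient. The main examples are
\begin{subequations}\label{examples}
\begin{align}
F(d,e)&=\mu e+\nu\, d^{q-2}(d-\delta_*)^+,&&\nu>0,\ q>1,\ \delta_*\ge0,\label{exA}\\
F(d,e)&=\mu e+(\mu_2-\mu)\frac{d\,e}{d+I_0\sqrt e},&&\mu_2>\mu,\ I_0>0,\label{exB}\\
F(d,e)&=\mu e.\label{exC}
\end{align}
\end{subequations}
The first is the response considered in \cite{source}, the second is the $\mu(I)$-rheology \cite{JFP}, and the third is Schaeffer's model \cite{Sch}. We work in $Q:=(0,T)\times\Omega$. The set $\Omega$ is either the torus $\Op:=(\mathbb R/2\pi\mathbb Z)^3$ or a smooth bounded domain in $\mathbb R^3$, and we impose
\begin{equation}\label{ibc}
\bv=\boldsymbol0,\quad(\nabla\pf-\bb)\cdot\bn=0\ \text{ on }(0,T)\times\pa\Omega,\qquad \bv(0)=\bv_0,\quad\pf(0)=p_0 .
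\end{equation}

The existence theory of \cite{source,old,CM} replaces the unknown $p$ in the yield stress by a given function. The stress is then monotone in $\bD\bv$, with a coefficient that converges strongly. This structure is absent from \eqref{law}, whose linearization can be ill-posed \cite{Sch,BSBG}. The theory of pressure-dependent viscosities \cite{BMR} needs a weak dependence on $p$ and excludes a yield stress. Chupin and Dubois \cite{CD} obtained well-posedness with the true pressure in the threshold, but for a different model: it has a dilatancy law in place of incompressibility, a shear-thickening viscosity and no convection. For the incompressible problem, the existence results we know of in the literature concern special flows, such as the unidirectional ones in \cite{NR}.

We treat \eqref{law} without regularization and for every $\mu>0$. Theorem~\ref{thm1} gives long-time solutions for large data. It also shows that a force far below the yield stress can set a resting material in motion. Theorem~\ref{thm2} identifies the weak limits of solutions to Schaeffer's equations. It implies that \emph{every} periodic incompressible motion with non-increasing kinetic energy is a limit of exact unforced solutions. Theorem~\ref{thm3} determines how much viscosity restores uniqueness. The linearized equations do not detect this threshold.

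The mechanism is the following. A shear band can lie next to a rigid layer that carries the same traction but a higher pressure. The resulting softening is familiar in non-associated plasticity \cite{DD,SdB}. Our observation is that a plane shear has two families of slip planes, and that the process can be repeated indefinitely by alternating between them. The rigid part of the material then carries nearly all the pressure, and the apparent friction becomes arbitrarily small. This is the content of Proposition~\ref{geom}. The laminates resemble the staircase laminates of \cite{AFS}.

We convert them into solutions by convex integration in the form developed in \cite{MS}; see \cite{MRS} for parabolic systems and \cite{DLS} for ideal fluids. A second new ingredient, Proposition~\ref{motion}, shows that a generic three-dimensional motion that loses energy globally can be balanced by a stress that dissipates at every point. It is in the spirit of Gromov's results on generic underdetermined operators \cite{Gro}. The uniqueness proof uses Tartar's quadratic inequality for divergence-free tensors \cite{Tar}.

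The results have limits. The confining pressure must be large in terms of the data; Remark~\ref{nec} shows that this cannot be avoided in general. For initial velocities that are merely in $L^2$, we have no bound on the stress as $t\to0+$. The rate-dependent laws \eqref{exA} and \eqref{exB} are treated on the torus only.

\section{Preliminaries and main results}
Throughout, $T>0$, $\bb$ and $p_s$ are smooth in $\overline Q$, and $p_0$ is smooth in $\overline\Omega$. On the torus, $\bb$ and all velocities have zero mean. We denote by $\Ln$ the usual space of solenoidal $L^2$-fields, by $(\cdot,\cdot)$ the $L^2(\Omega)$ product, by $\langle f\rangle$ the mean of $f$ over $\Omega$, and by $|\cdot|$ the Frobenius norm. We put $Q_\tau:=(\tau,T)\times\Omega$ and $\ba\odot\bn:=\frac12(\ba\otimes\bn+\bn\otimes\ba)$.

A continuous function $F$ on $[0,\infty)\times(0,\infty)$ is \emph{admissible} if it is non-decreasing in $d$, strictly increasing in $e$, and
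\[
F(0,e)=\mu e,\qquad\lim_{e\to\infty}F(d,e)/e=\mu\quad\text{for every }d .
\]
All the functions in \eqref{examples} are admissible.

We first eliminate the pore pressure. For $\psi:=\pf-p_s$ and $\bff:=\bb-\nabla p_s$, equation \eqref{pore} becomes $\pa_t\psi+\diver(\psi\bv)=\diver(\nabla\psi-\bff)$, with no flux through $\pa\Omega$. The drift disappears when one tests by truncations of $\psi$. Hence, for $\bv\in C([0,T];\Ln)$, there is a unique weak solution in $L^\infty(Q)\cap L^2(0,T;W^{1,2}(\Omega))$. De Giorgi's iteration gives $\|\psi\|_\infty\le\|\psi(0)\|_\infty+C\|\bff\|_\infty$ with $C$ independent of $\bv$; see \cite[Chapter~III]{LSU}. We denote the resulting pore pressure by $\pf[\bv]$. The difference of two solutions solves an equation of the same form, so
\begin{equation}\label{pfest}
\|\pf[\bv]\|_\infty\le C_*,\qquad\|\pf[\bv]-\pf[\tilde\bv]\|_\infty\le C_*\|\bv-\tilde\bv\|_\infty ,
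\end{equation}
where $C_*$ does not depend on the velocities. By parabolic regularity, $\pf[\bv]$ is continuous in $Q$ if $\bv$ is locally bounded, and in $\overline Q$ if $\bv$ is bounded.

A \emph{process} is a triple $(\bv,p,\bS)$, with $\bS$ symmetric and traceless, that has the following properties:
\begin{itemize}
\item $\bv\in C([0,T];\Ln)\cap C((0,T]\times\overline\Omega)^3$, $\bv(0)=\bv_0$, and $\bv=\boldsymbol0$ on $\pa\Omega$;
\item $\bD\bv\in L^1(Q_\tau)$ and $p,\bS\in L^\infty(Q_\tau)$ for every $\tau>0$;
\item \eqref{mom} holds in distributions in $Q$, and for all $\varphi\in C_c^\infty((0,T)\times\overline\Omega)$
\begin{equation}\label{energy}
\int_Q\frac{|\bv|^2}{2}(\pa_t\varphi+\bv\cdot\nabla\varphi)-(\bS-p\bI)\bv\cdot\nabla\varphi=\int_Q(\bS:\bD\bv-\bb\cdot\bv)\varphi .
\end{equation}
\end{itemize}
If $\nabla\bv$ is bounded on each $Q_\tau$, then \eqref{energy} follows by testing \eqref{mom} with $\varphi\bv$. A process is \emph{bounded} if $\bv,\bD\bv,p,\bS$ belong to $L^\infty(Q)$, and \emph{classical} if $\bv,\nabla\bv,p,\bS$ are continuous in $\overline Q$. Its \emph{confining pressure} is the function of time $\langle p\rangle$.

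A \emph{weak solution} is a process for which $p>\pf$ and \eqref{law} hold a.e.\ in $Q$, with $\pf=\pf[\bv]$. Since $\bS:\bD\bv\ge0$, every weak solution satisfies
\begin{equation}\label{globalenergy}
\tfrac12\|\bv(t)\|_2^2+\int_0^t\!\!\int_\Omega\bS:\bD\bv=\tfrac12\|\bv_0\|_2^2+\int_0^t(\bb,\bv)\qquad\text{for all }t\in[0,T].
\end{equation}
Solutions are counted as different only if their velocities differ. Our first result applies to all admissible responses.

\begin{thm}\label{thm1}
Let $\Omega=\Op$ and let $F$ be admissible.
\begin{itemize}
\item[(i)] For every $\bv_0\in\Ln$ there is a weak solution with $\bD\bv$ bounded on each $Q_\tau$. If $\bv_0\neq\boldsymbol0$, there are infinitely many.
\item[(ii)] Suppose also that $\bv_0$ is of class $C^1$ and $\bD\bv_0$ has no zeros. Then there is $P_0$ such that for every constant $P\ge P_0$ there are infinitely many bounded weak solutions with confining pressure $P$.
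\item[(iii)] Let $\bv_0=\boldsymbol0$, and let $\bb$ be independent of time and not a gradient. Then the conclusion of {\rm(ii)} holds again, and the state of rest is one of the solutions.
\end{itemize}
\end{thm}

The data in (ii) form an open and dense set of solenoidal $C^1$-fields, by Proposition~\ref{motion}. The solutions constructed in (i) and (ii) come to rest in finite time. For Schaeffer's model we can say much more.

\begin{thm}\label{thm2}
Let $F(d,e)=\mu e$, and let $\Omega$ be the torus or a smooth bounded domain.
\begin{itemize}
\item[(i)] Let $(\bar\bv,\bar p,\bar\bS)$ be a classical process such that
\begin{equation}\label{strict}
|\bar\bS|<\mu(\bar p-\pf[\bar\bv])\ \text{ in }\overline Q,\qquad\bar\bS:\bD\bar\bv>0\ \text{ wherever }\bD\bar\bv\ne\bO .
\end{equation}
Then there are weak solutions $(\bv^k,p^k,\bS^k)$ with the same initial velocity and confining pressure such that $\bD\bv^k$ is bounded in $L^1(Q)$ and
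\begin{equation}\label{conv}
\bv^k\to\bar\bv\ \text{ in }C(\overline Q),\qquad(p^k,\bS^k)\rightharpoonup(\bar p,\bar\bS)\ \text{ weakly-$*$ in }L^\infty(Q).
\end{equation}
Conversely, every classical process that is a limit \eqref{conv} of weak solutions satisfies $|\bar\bS|\le\mu(\bar p-\pf[\bar\bv])$ and $\bar\bS:\bD\bar\bv\ge0$.
\item[(ii)] Let $\bv_0\in C^2(\overline\Omega)^3\cap\Ln$ be nonzero and vanish on $\pa\Omega$. For every sufficiently large constant $P$ there are infinitely many weak solutions with confining pressure $P$ and with $\bv\in C(\overline Q)$, $\bD\bv\in L^1(Q)$, $p,\bS\in L^\infty(Q)$.
\item[(iii)] Let $\Omega=\Op$, $\bb=\boldsymbol0$ and $\bv_0\in\Ln$. The closure in $C([0,T];\Ln)$ of the set of velocities of weak solutions is
\[
\{\bu:\ \bu(0)=\bv_0\ \text{ and }\ t\mapsto\|\bu(t)\|_2\text{ is non-increasing}\}.
\]
\end{itemize}
\end{thm}

The last result concerns the Bingham response, that is, \eqref{exA} with $q=2$ and $\delta_*=0$.

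\begin{thm}\label{thm3}
Let $\Omega=\Op$, $F(d,e)=\mu e+\nu d$ with $\nu>0$ and $\mu^2<\frac32$, and set
\[
c_*:=\sqrt{1-\tfrac23\mu^2},\qquad\gamma_*:=\mu\,(c_*^{-1}-1).
\]
\begin{itemize}
\item[(i)] Suppose a bounded weak solution satisfies $\nu|\bD\bv|\ge\gamma(p-\pf)$ a.e.\ for some $\gamma>\gamma_*$. Then it is the only bounded weak solution with its initial velocity and confining pressure.
\item[(ii)] The constant $\gamma_*$ is sharp. Let $\bb=\boldsymbol0$, $p_s=p_0=0$ and $P>0$. Consider the solution with $p=P$ and
\[
\bv=d(t)\sqrt2\,(\cos x_3,\sin x_3,0),\qquad 2d'=-(\mu P+\nu d),\qquad\nu d(0)>\gamma_*P,
\]
continued by rest after $d$ reaches zero. Here $|\bD\bv|=d$. Define $t_*$ by $\nu d(t_*)=\gamma_*P$. If $T\le t_*$, this is the only bounded weak solution with its initial velocity and confining pressure. If $T>t_*$, there are infinitely many.
\end{itemize}
\end{thm}

\begin{rem}\label{nec}
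A lower bound on $P$ is necessary in Theorem~\ref{thm2}(ii). Take $\Omega=\Op$, $\bb=\boldsymbol0$ and $p_s=p_0=0$. Test \eqref{mom} by $\nabla\varphi$, use $|\bS|\le\mu p$ and let $t\to0+$. This gives $|\int_\Omega\bv_0\otimes\bv_0:\nabla^2\varphi|\le CP\|\nabla^2\varphi\|_\infty$. Hence $P$ must grow quadratically with the amplitude of $\bv_0$, unless $\diver\diver(\bv_0\otimes\bv_0)=0$.
\end{rem}

\section{Lamination of the constitutive equations}
A \emph{state} is a pair $z=(\bD,\bT)$ of symmetric tensors with $\tr\bD=0$. The state of a process is $(\bD\bv,\bS-(p-\pf[\bv])\bI)$. We write $e(\bT):=-\frac13\tr\bT$ and $\bT^{\rm d}:=\bT+e(\bT)\bI$. Let $\cK$ be the set of states with $e(\bT)>0$ that satisfy \eqref{law}, with $\bT^{\rm d}$ and $e(\bT)$ in place of $\bS$ and $p-\pf$. It is relatively closed in $\{e(\bT)>0\}$. We also use the open sets
\[
\cY:=\{\bT:\ |\bT^{\rm d}|<\mu e(\bT)\},\qquad\cA:=\{(\bD,\bT):\ \bT\in\cY,\ \bT:\bD>0\}.
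\]
The set $\cY$ is convex, and $\{\bO\}\times\cY\subset\cK$.

For a unit vector $\bn$, let $\cL_{\bn}$ be the space of symmetric $\bM$ with $\bM\bn=\boldsymbol0$. The jumps of the state across a plane that keep velocity and traction continuous form the cone
\[
\Lambda:=\{(\ba\odot\bn,\bM):\ |\bn|=1,\ \ba\cdot\bn=0,\ \bM\in\cL_{\bn}\}.
\]
A \emph{splitting} in a set $\cU$ replaces a point by the end points of a closed segment that passes through it, lies in $\cU$ and has direction in $\Lambda$. A bounded open set $\cU$ is \emph{reducible} if, for every $z\in\cU$ and $\ve>0$, finitely many successive splittings in $\cU$ replace $z$ by points that all lie within distance $\ve$ of $\cK$.

A \emph{plane shear} is a nonzero symmetric traceless tensor with zero determinant. It has the form $d\,\bE$ with $d>0$ and $\bE=\sqrt2\,\ba\odot\bn$, where $\ba,\bn$ are orthonormal. Then $|\bE|=1$, and comparing components in the basis $\ba,\bn,\ba\times\bn$ gives
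\begin{equation}\label{span}
\cL_{\ba}+\cL_{\bn}=\{\bM=\bM^T:\ \bM:\bE=0\}.
\end{equation}

Fix $R,M,\kappa>0$ and put $\cB:=\{|\bD|<R,\ |\bT|<M,\ \mu e(\bT)>\kappa\}$. A \emph{chain} is a sequence $z_j=(d_j\bE,\bT_j)$, $j=0,\dots,k$, such that $z_0\in\cB$, $d_0>0$, $\bT_0:\bE>\kappa$, and for $j\ge1$
\begin{equation}\label{chain}
\begin{gathered}
z_j=(1-\theta_j)z_{j-1}+\theta_j(\bO,\bY_j),\qquad0<\theta_j<1,\\
\bY_j\in\cY,\qquad(\bO,\bY_j)\in\cB,\qquad\bY_j-\bT_{j-1}\in\cL_j .
\end{gathered}
\end{equation}
Here each $\cL_j$ is $\cL_{\ba}$ or $\cL_{\bn}$, and we require that both choices occur. Each step inserts rigid layers parallel to one of the two slip planes. Its direction belongs to $\Lambda$, and it preserves the shear stress $\bT_j:\bE$.

Let $\cW$ be the set of end points $z_k$ of chains with $z_0\in\cK$. Let $\cV$ be the set of states $(\bD,\bT)$ with $\det\bD\ne0$ such that $(\bD+t_\pm\bE,\bT)\in\cW$ for some unit plane shear $\bE$ and some $t_-<0<t_+$. We define
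\[
\cU_F(R,M,\kappa):=\cW\cup\cV .
\]
This set increases with $R$.

\begin{prop}\label{geom}
There is an absolute constant $c_0\in(0,1)$ such that the following holds.
\begin{itemize}
\item[(a)] For admissible $F$, the set $\cU_F(R,M,\kappa)$ is open and reducible, and it is contained in $\cB\cap\{\bT:\bD>\kappa|\bD|\}$.
\item[(b)] Let $\cC\subset\cA$ be compact, $M>\max_{\cC}|\bT|$ and $0<\kappa\le c_0\min_{\cC}\bT:\bD/|\bD|$. There are $R,\delta>0$ such that $\cC\subset\cU_F(R,M,\kappa)$ for every admissible $F$ with
\begin{equation}\label{close}
F(R,e)\le\mu e+\delta\quad\text{for all }e\in[\kappa/\mu,M].
\end{equation}
\item[(c)] Let $\cC\subset\cA$ be compact and $F$ admissible. The set
\[
\cC_{\alpha,L}:=\{(r\bD,L\bT):\ 0<r\le\alpha,\ (\bD,\bT)\in\cC\}
\]
lies in a single set $\cU_F(R,M,\kappa)$ if $\alpha=1$ and $L$ is large enough, and also if $L=1$ and $\alpha$ is small enough.
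\end{itemize}
\end{prop}

\begin{proof}
We begin with two facts that do not involve $F$.

\step1{Stability of chains.} Consider a chain from $z_0$ to $z_k$. Let $z_0'=(d_0'\bE',\bT_0')$ and $z'=(d'\bE',\bT')$, where $\bE'$ is a unit plane shear and $\bT_0':\bE'=\bT':\bE'$. We claim that there is a chain from $z_0'$ to $z'$ if these states are close enough to $z_0$ and $z_k$.

After a rotation close to the identity we may assume $\bE'=\bE$. By \eqref{span}, the tensor $(\bT'-\bT_0')-(\bT_k-\bT_0)$ is a sum of small elements of $\cL_{\ba}$ and $\cL_{\bn}$. Add them to two increments $\bT_j-\bT_{j-1}$ of the corresponding types, and start from $\bT_0'$. This defines stresses $\bT_j'$ with $\bT_k'=\bT'$. Change $\theta_1$ slightly so that $d'=d_0'\prod_j(1-\theta_j)$, and put $\bY_j':=\bT_{j-1}'+(\bT_j'-\bT_{j-1}')/\theta_j$. The remaining conditions are open, so they persist.

\step2{Reduction to plane shears.} Let $\bD$ be traceless with $\det\bD\ne0$. It has an eigenvalue $\ell$ with the sign of $\det\bD$ and with $|\ell|\ge|\bD|/\sqrt6$. Let $\bm$ be a corresponding unit eigenvector. The traceless elements of $\cL_{\bm}$ form a two-dimensional space. Every unit tensor $\bE$ in it is a plane shear with $\cof\bE=-\frac12\bm\otimes\bm$, and therefore
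\begin{equation}\label{det}
\det(\bD+t\bE)=\det\bD+t\cof\bD:\bE-\tfrac12\ell t^2 .
\end{equation}
This polynomial has roots $t_-<0<t_+$ with $|t_\pm|\le C|\bD|$. The tensors $\bD_\pm:=\bD+t_\pm\bE$ are nonzero, since $\bD_\pm\bm=\ell\bm$. They are thus plane shears, and $|\bD_\pm|<|\bD|/c_0$ for an absolute $c_0\in(0,1)$.

We are free to impose one linear condition on $\bE$. If $\cof\bD:\bE=0$, then
\begin{equation}\label{smallroots}
|t_\pm|^2\le C|\det\bD|/|\bD| .
\end{equation}
If instead $\bT:\bE=0$ for a given $\bT$, then $\bT:\bD_\pm=\bT:\bD$.

\step3{Proof of {\rm(a)}.} The stated inclusion follows from convexity. We next show that $\cW$ is relatively open among the states whose first component is a plane shear. Let $z_k\in\cW$, let $z'=(d'\bE',\bT')$ be close to $z_k$, and put $s':=\bT':\bE'$. Since $F(d_0,\cdot)$ is continuous and strictly increasing, $F(d_0,e')=s'$ for some $e'$ close to $e(\bT_0)$. Then
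\begin{equation}\label{seed}
z_0':=(d_0\bE',\,s'\bE'-e'\bI)\in\cK
\end{equation}
is close to $z_0$, and Step~1 gives $z'\in\cW$.

For a point of $\cV$, the polynomial $t\mapsto\det(\bD+t\bE)$ is nonzero and has degree at most two. Hence $t_\pm$ are its only roots and they are simple. It follows that $\cV$ is open and contains the whole open segment between the two points of $\cW$. By \eqref{smallroots}, every state close to a point of $\cW$ belongs to $\cW$ or to $\cV$. Thus $\cW\cup\cV$ is open.

Points of $\cV$ split into points of $\cW$, so it remains to reduce a point $z_k\in\cW$. Suppose, say, that $\cL_1=\cL_{\bn}$. The reflection that exchanges $\ba$ and $\bn$ fixes $\bT_0$, because $\bT_0$ is a combination of $\bE$ and $\bI$. It maps $\bY_1$ to a tensor $\hat\bY\in\cY$ with $\hat\bY-\bT_0\in\cL_{\ba}$. For small $\theta$, the two steps with weights $\theta$ and rigid stresses $\bY_1$ and $\hat\bY+\theta(\bY_1-\bT_0)$ form a chain starting at $z_0$. Its end point $z_0'\in\cW$ tends to $z_0\in\cK$ as $\theta\to0$.

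Step~1 provides a chain $z_0',\dots,z_k'=z_k$. By concatenation, the half-open segments $[z_{j-1}',(\bO,\bY_j'))$ lie in $\cW$. For $j=k,\dots,1$ we split $z_j'$ into $z_{j-1}'$ and a point of this segment close to $(\bO,\bY_j')\in\cK$. This proves reducibility.

\step4{Proof of {\rm(b)}.} Condition \eqref{close} becomes stronger as $R$ grows and $\delta$ decreases. By compactness, it suffices to find $R$ and $\delta$ for a neighbourhood of each point of $\cC$.

First let $z=(d\,\bE,\bT)$, where $\bE$ is a unit plane shear, $\bT\in\cY$, $|\bT|<M$ and $s:=\bT:\bE>\kappa$. The set
\[
\cY_s:=\{\bY\in\cY:\ |\bY|<M,\ \bY:\bE=s\}
\]
is convex and relatively open, and $\mu e(\bY)>\kappa$ on it. Put $\bT_0:=s\bE-(s/\mu)\bI$. Since $s\le|\bT^{\rm d}|<\mu e(\bT)$, we have $|\bT_0|<M$. Observe that
\begin{equation}\label{arch}
\bY=s\bE-e\bI-\beta(\bI-\bn\otimes\bn)\quad\Rightarrow\quad|\bY^{\rm d}|^2=s^2+\tfrac23\beta^2,\quad e(\bY)=e+\tfrac23\beta .
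\end{equation}
Hence $\bT_0-\beta(\bI-\bn\otimes\bn)\in\cY_s$ for all small $\beta>0$. Take such a tensor as $\bY_1$ and let $\theta_1=\frac12$, so that $\bT_1\in\cY_s$.

By \eqref{span}, $\bT-\bT_1=\bM_{\ba}+\bM_{\bn}$ with $\bM_{\ba}\in\cL_{\ba}$ and $\bM_{\bn}\in\cL_{\bn}$. Make $2N$ further steps with weights $\frac12$ and with increments $\bT_j-\bT_{j-1}$ alternately equal to $\bM_{\ba}/N$ and $\bM_{\bn}/N$. The corresponding $\bY_j$ lie within $O(1/N)$ of the segment $[\bT_1,\bT]\subset\cY_s$, so they belong to $\cY_s$ for large $N$. With $d_0:=2^{2N+1}d$ and $R:=2d_0$ we obtain a chain from $(d_0\bE,\bT_0)$ to $z$.

Now let $z'=(d'\bE',\bT')$ be a plane shear state close to $z$, put $s':=\bT':\bE'$, and let $\delta$ be small. By \eqref{close} and $F\ge\mu e$, the equation $F(d_0,e')=s'$ has a solution in $[(s'-\delta)/\mu,s'/\mu]$. Then \eqref{seed} and Step~1 give $z'\in\cW$. So $\cW$ contains a relative neighbourhood of $z$ that is independent of $F$. By \eqref{smallroots}, $\cW\cup\cV$ contains a full neighbourhood with the same property.

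If $(\bD,\bT)\in\cC$ and $\det\bD\neq0$, use Step~2 with $\bT:\bE=0$. The preceding argument applies to both states $(\bD_\pm,\bT)$, and the roots $t_\pm$ depend continuously on $\bD$. This proves (b).

\step5{Proof of {\rm(c)}.} Fix $M,\kappa,R,\delta$ as in (b). In either regime, the functions $F_{r,L}(d,e):=F(rd,Le)/L$ with $0<r\le\alpha$ are admissible and satisfy \eqref{close}. The map $(\bD,\bT)\mapsto(r\bD,L\bT)$ sends $\cU_{F_{r,L}}(R,M,\kappa)$ onto $\cU_F(rR,LM,L\kappa)$, which is contained in $\cU_F(\alpha R,LM,L\kappa)$.
\end{proof}

\section{Approximations}
We now approximate processes with states in the sets $\cU_F$ by weak solutions, and then prepare a supply of such processes. For a symmetric tensor field $\Phi$ let
\[
(\inc\Phi)_{ij}:=\epsilon_{ikl}\,\epsilon_{jmn}\,\pa_k\pa_m\Phi_{ln}
\]
be the Saint-Venant operator. It is formally self-adjoint, and it satisfies $\diver\inc\Phi=\boldsymbol0$ and $\inc\bD\bu=\bO$. Up to sign, its symbol is $\Phi\mapsto\bJ_{\bxi}\Phi\bJ_{\bxi}^T$, where $\bJ_{\bxi}\bu:=\bxi\times\bu$.

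A \emph{wave} in an open set $O\subset Q$ is a pair $(\bw,\bG)$ of class $C_c^\infty(O)$, with $\bG$ symmetric, such that
\[
\diver\bw=0,\qquad\pa_t\bw=\diver\bG,\qquad\langle\bw\rangle=\boldsymbol0,\qquad\langle\bG\rangle=\bO .
\]
Testing the second equation by $\bw$ gives
\begin{equation}\label{null}
\int_O\bG:\bD\bw=0 .
\end{equation}

\begin{lem}\label{waves}
Let $\cU$ be reducible, $z\in\cU$ and $\ve>0$. There is a compact set $\Gamma\ni0$ with $z+\Gamma\subset\cU$ such that every open $O\subset Q$ carries waves $(\bw_j,\bG_j)$ with the following properties. The fields $(\bD\bw_j,\bG_j)$ take values in $\Gamma$ and tend to zero weakly in $L^2$, the fields $\bw_j$ tend to zero uniformly, and
\[
\int_O\dist\bigl(z+(\bD\bw_j,\bG_j),\cK\bigr)\le\ve|O| .
\]
\end{lem}

\begin{proof}
Consider one splitting $z=(1-\theta)z_1+\theta z_2$, with $z_2-z_1=(\ba\odot\bn,\bM)$. Choose a smooth periodic function $h$ with zero mean and values in $[-\theta,1-\theta]$, equal to $-\theta$ or $1-\theta$ on intervals that fill most of a period. Let $H$ be periodic with $H''''=h$. For a space-time cut-off function $0\le\chi\le1$ put
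\begin{gather*}
\by:=\lambda^{-4}\curl\bigl(\chi H(\lambda x\cdot\bn)\,\ba\times\bn\bigr),\qquad\bw:=\Delta\by,\\
\bG:=2\bD\pa_t\by+\lambda^{-2}\inc\bigl(\chi H''(\lambda x\cdot\bn)\,\bJ_{\bn}^T\bM\bJ_{\bn}\bigr).
\end{gather*}
This is a wave, and $(\bD\bw,\bG)=\chi h(\lambda x\cdot\bn)(z_2-z_1)+O(1/\lambda)$. The error vanishes in the interior of $\{\chi=1\}$. For large $\lambda$ and suitable $\chi$, the field $z+(\bD\bw,\bG)$ therefore stays in $\cU$ and equals $z_1$ or $z_2$ on open sets of almost full measure.

Repeat this inside those open sets for each of the finitely many subsequent splittings. We obtain a wave in $(0,1)^4$ for which $z+(\bD\bw,\bG)$ stays in $\cU$ and has mean distance less than $\ve/2$ from $\cK$. Let $\Gamma$ be the range of $(\bD\bw,\bG)$. Fill most of $O$ with finitely many disjoint translates of the wave $(r\bw,\bG)(t/r^2,x/r)$, and let $r\to0$. The weak convergence holds because $(\bD\bw,\bG)$ has zero mean.
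\end{proof}

Below we use the abbreviation $\bB[\bv]:=\bv\otimes\bv-\frac13\langle|\bv|^2\rangle\bI$. The trace of this tensor has zero mean.

\begin{prop}\label{ci}
Let $F$ be admissible, and let $(\bar\bv,\bar p,\bar\bS)$ be a process with state $\bar z$ and with $\nabla\bar\bv$ bounded on each $Q_\tau$. Let $O_1,O_2,\dots$ be a finite or countable family of disjoint nonempty open subsets of $Q$, on each of which $\bar\bv$ is bounded and $\bar z$ is continuous. Let $\cU_i=\cU_F(R_i,M_i,\kappa_i)$ and $\eta_0>0$. Assume that
\begin{equation}\label{margin}
\{\bar z+(\bO,\eta\bI):|\eta|\le\eta_0\}\subset
\begin{cases}\cU_i&\text{everywhere in }O_i,\\ \cK&\text{a.e.\ in }Q\setminus\bigcup_iO_i.\end{cases}
\end{equation}
Assume also that for every $\tau>0$, with $i$ restricted to $O_i\cap Q_\tau\ne\emptyset$,
\begin{equation}\label{sum}
\sup_iM_i<\infty,\qquad\sum_i\frac1{\kappa_i}\int_{O_i}\bar\bS:\bD\bar\bv<\infty .
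\end{equation}
Then for every $\ve\in(0,1)$ there are infinitely many weak solutions with the same initial velocity and confining pressure, such that
\begin{equation}\label{ciest}
\|\bv-\bar\bv\|_{C(\overline Q)}\le\ve,\qquad\int_{O_i}|\bD\bv|\le\frac2{\kappa_i}\int_{O_i}\bar\bS:\bD\bar\bv .
\end{equation}
Their states lie in $\overline{\cU_i}$ a.e.\ in $O_i$, and in the set on the left of \eqref{margin} a.e.\ elsewhere. If $\bar\bv$ and the whole sequence $M_i$ are bounded, we may also require $\|(\bS-p\bI)-(\bar\bS-\bar p\bI)\|_{W^{-1,2}(Q)}\le C\ve$, with $C$ independent of $\ve$.
\end{prop}

\begin{proof}
Let $(\bw,\bG)$ be a finite sum of waves in the sets $O_i$. The formulas
\begin{equation}\label{perturbed}
\bv:=\bar\bv+\bw,\qquad\bS-p\bI:=\bar\bS-\bar p\bI+\bG+\bB[\bv]-\bB[\bar\bv]
\end{equation}
define a process with the same initial velocity and confining pressure. Its state is
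\begin{gather*}
z=\bar z+\bigl(\bD\bw,\ \bG+\bv\otimes\bv-\bar\bv\otimes\bar\bv+\eta[\bw]\bI\bigr),\\
\eta[\bw]:=\pf[\bv]-\pf[\bar\bv]-\tfrac13\langle|\bv|^2-|\bar\bv|^2\rangle .
\end{gather*}
The state is continuous on each $O_i$. By \eqref{pfest}, the map $\bw\mapsto\eta[\bw]$ is continuous in the supremum norm.

Call $(\bw,\bG)$ \emph{feasible} if $\|\bw\|_\infty<\ve$, $\|\bG\|_{W^{-1,2}(Q)}<\ve$, $\|\eta[\bw]\|_\infty<\eta_0$, and for every $i$
\begin{equation}\label{feas}
z(O_i)\subset\cU_i,\qquad\int_{O_i}\bS:\bD\bv<2\int_{O_i}\bar\bS:\bD\bar\bv .
\end{equation}
The zero wave is feasible. By Proposition~\ref{geom}(a), feasibility implies \eqref{ciest}.

\step1{Improving a feasible wave.} Let $(\bw,\bG)$ be feasible with state $z$, and let $k\in\mathbb N$ and $\ve'>0$. For $i\le k$ choose a compact set $A_i\subset O_i$ with $|O_i\setminus A_i|<\ve'$. For each point $X\in A_i$, Lemma~\ref{waves} applied to $z(X)$ and $\ve'$ gives a set $\Gamma_X$. By continuity there is a ball $B_X\Subset O_i$ around $X$ with $z(\overline{B_X})+\Gamma_X\subset\cU_i$ and $|z-z(X)|<\ve'$ in $B_X$. Take a finite subcover and remove from each ball the closures of the preceding ones. Let $(\bw_j,\bG_j)$ be the sum of the waves that the lemma provides in these disjoint sets.

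We claim that $(\bw+\bw_j,\bG+\bG_j)$ is feasible for large $j$. The three norm bounds persist, since $\bw_j\to\boldsymbol0$ uniformly and $\bG_j\rightharpoonup\bO$. Let $A\subset\bigcup_iO_i$ be a compact set containing the support of $(\bw,\bG)$ and the chosen balls. On $A\cap O_i$, the fields $z+(\bD\bw_j,\bG_j)$ stay in a fixed compact subset of $\cU_i$, and the new state differs from them by $o(1)$ uniformly. Outside $A$ we use \eqref{margin}. The integrals in \eqref{feas} change by $o(1)$ for $i\le k$, by weak convergence and \eqref{null}, and they do not change for $i>k$. This proves the claim.

If $\ve'$ is small and $j$ is large, the new state $z_{\rm new}$ satisfies
\begin{equation}\label{distance}
\int_{O_i}\dist(z_{\rm new},\cK)\le\frac1k\qquad\text{for }i\le k .
\end{equation}

\step2{Strong convergence.} Iterate Step~1 to obtain feasible waves $(\bw^k,\bG^k)$, and put $\zeta^k:=(\bD\bw^k,\bG^k)$. Taking $j$ large at each stage, we ensure that
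\[
\|\bw^{k+1}-\bw^k\|_\infty\le2^{-k},\qquad\Bigl|\int_{O_i}(\zeta^{k+1}-\zeta^k)\cdot\zeta^l\Bigr|\le2^{-k}\quad\text{for }i,l\le k .
\]
For $m>l\ge i$ it follows that, in $L^2(O_i)$,
\[
\|\zeta^m-\zeta^l\|^2\le\|\zeta^m\|^2-\|\zeta^l\|^2+2^{2-l}.
\]
The norms $\|\zeta^l\|$ are bounded because $\cU_i$ is bounded. The inequality shows first that they converge, and then that $\zeta^l$ is a Cauchy sequence in $L^2(O_i)$.

\step3{Attainment of the constitutive equations.} The fields $\bw^k$ and $\eta[\bw^k]$ converge uniformly, and $\bw^k$ and $\zeta^k$ vanish outside $\bigcup_iO_i$. By \eqref{sum} and \eqref{ciest}, on each $Q_\tau$ the stresses are uniformly bounded and converge in measure, and $\bD\bv^k$ converges in $L^1$. We can therefore pass to the limit in \eqref{mom} and \eqref{energy}, and the limit is a process.

By \eqref{distance}, its state lies a.e.\ in $O_i$ in $\overline{\cU_i}\cap\overline{\cK}$. This set is contained in $\cK$, because $\mu e(\bT)\ge\kappa_i$ on $\overline{\cU_i}$. Elsewhere the state lies in $\cK$ by \eqref{margin}. The limit is thus a weak solution. The asserted bounds follow from feasibility and \eqref{perturbed}.

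Finally, the iteration can start from any feasible wave and can change its velocity by an arbitrarily small amount. All small multiples of a fixed wave in $O_1$ with $\bw\ne\boldsymbol0$ are feasible. Hence there are infinitely many limiting velocities.
\end{proof}

In the rest of this section $\Omega=\Op$. For a field $\bg$ with zero mean put
\[
\cR\bg:=2\bD\Delta^{-1}\bg-(\diver\Delta^{-1}\bg)\bI .
\]
Then $\diver\cR\bg=\bg$ and $\langle\cR\bg\rangle=\bO$, and $\cR$ is bounded on continuous fields.

Let $X_N$ be the space of solenoidal trigonometric polynomials with zero mean and degree at most $N$. We call $\by\in\bigcup_NX_N$ \emph{indecomposable} if $\bD\by$ has no zeros and every finite measure $\lambda$ with $\inc(\lambda\,\bD\by)=\bO$ is a multiple of the Lebesgue measure. The next statement is proved in the Appendix.

\begin{prop}\label{motion}
\begin{itemize}
\item[(a)] Let $\by$ be indecomposable, and let $\bg$ be smooth with zero mean and $(\bg,\by)<0$. Then there is a smooth symmetric $\bH$ with
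\begin{equation}\label{H}
\diver\bH=\bg,\qquad\bH:\bD\by>0\ \text{ in }\Omega,\qquad\langle\tr\bH\rangle=0 .
\end{equation}
\item[(b)] For all large $N$, almost every $\by\in X_N$ is indecomposable. If $\by\in X_N$ is indecomposable, then for almost every $\by'\in X_N$ so are all points of the segment $[\by,\by']$.
\item[(c)] Let $\bu\in C([0,1];\Ln)$ and $\ve>0$. There are points $1=\sigma_0>\sigma_1>\dots$ tending to zero and a curve $\by\in C([0,1];\Ln)$ with $\by(0)=\bu(0)$ and $\max\|\by-\bu\|_2\le\ve$, which is affine with indecomposable values on each $J_i:=[\sigma_i,\sigma_{i-1}]$. If $\bg$ is smooth on $J_i\times\Omega$ with zero spatial mean and $(\bg,\by)<0$ on $J_i$, then \eqref{H} has a solution that is continuous on $J_i\times\Omega$.
\end{itemize}
\end{prop}

\section{Proof of Theorem \ref{thm1}}
By \eqref{pfest}, the state of rest
\begin{equation}\label{rest}
\bv=\boldsymbol0,\qquad\bS-p\bI=-P\bI-\cR\bb
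\end{equation}
is a weak solution with $\bv_0=\boldsymbol0$ whenever $P$ is large. In Steps 1 and 2 we assume $\bv_0\ne\boldsymbol0$.

\step1{A dissipative path from $\bv_0$ to rest.} We construct $\bu\in C([0,1];\Ln)$ with $\bu(0)=\bv_0$ and $\bu(1)=\boldsymbol0$, together with a partition into compact intervals $J_i$. There will be two intervals in case (ii), while in case (i) they accumulate only at zero. On each $J_i\times\Omega$ we will have
\begin{equation}\label{path}
\bu=r(\sigma)\by,\qquad\pa_\sigma\bu=\diver\bH,\qquad\bH:\bD\by>0,\qquad\langle\tr\bH\rangle=0,
\end{equation}
with $\by,\nabla\by,\bH$ continuous, and with $0<r\le1$ in the interior of $J_i$.

In case (i), apply Proposition~\ref{motion}(c) to the constant curve $\bv_0$, and normalize the resulting curve so that $\|\by(\sigma)\|_2=\|\bv_0\|_2$. Put $\bu:=(1-\sigma)\by$. Then $(\pa_\sigma\bu,\by)=-\|\bv_0\|_2^2<0$, so the same proposition provides $\bH$.

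In case (ii), let $\tilde\bu(\sigma):=e^{\sigma\Delta}\bv_0$. For a small $\sigma_1\in(0,1)$, the field $\bD\tilde\bu$ has no zeros in $[0,\sigma_1]\times\Omega$. Choose an indecomposable $\by_1$ close to $\tilde\bu(\sigma_1)$ in $C^1$, and put $\bg_1:=(\by_1-\tilde\bu(\sigma_1))/\sigma_1$. If $\bg_1$ is small enough, \eqref{path} holds on $[0,\sigma_1]$ with
\[
\bu=\by:=\tilde\bu+\sigma\bg_1,\qquad\bH:=2\bD\tilde\bu+\cR\bg_1 .
\]
On $[\sigma_1,1]$ take $\by:=\by_1$ and $r:=(1-\sigma)/(1-\sigma_1)$, and use Proposition~\ref{motion}(a).

\step2{Proof of {\rm(i)} and {\rm(ii)}.} Choose $m_i>0$ with $\bH-m_i\bI\in\cY$ on $J_i\times\Omega$. Let $\cC^i\subset\cA$ be a compact neighbourhood of the range of $(\bD\by,\bH-m_i\bI)$ on this set.

Starting at $t=0$, traverse each $J_i$ with a constant speed $\sigma'(t)=L_i\ge2/T$. The whole path takes time at most $T/2$. Let $O_i$ be the open time slab corresponding to $J_i$. On $O_i$ put
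\[
\bar\bv(t):=\bu(\sigma(t)),\qquad\bar\bS-\bar p\bI:=L_i(\bH-m_i\bI)+\bB[\bar\bv]-\cR\bb ,
\]
and continue by \eqref{rest} after the end of the path. By \eqref{path} and the continuity of $\bar\bv$, this is a process. Its confining pressure on $O_i$ is $L_im_i$.

For $|\eta|\le1$, the tensor $\bB[\bar\bv]-\cR\bb+(\pf[\bar\bv]+\eta)\bI$ is bounded on $O_i$ independently of all the speeds, by \eqref{pfest}. If $L_i$ is large, it follows that $\bar z+(\bO,\eta\bI)\in\cC^i_{1,L_i}$ on $O_i$. Proposition~\ref{geom}(c) then gives \eqref{margin} with $\eta_0=1$, provided that each $L_i$ and $P$ are large enough. Only finitely many $O_i$ meet a given $Q_\tau$, so \eqref{sum} holds.

Proposition~\ref{ci} now proves (i). In case (ii) there are only two slabs, and we take $L_i:=P/m_i$. The resulting solutions are bounded and have confining pressure $P$.

\step3{Proof of {\rm(iii)}.} Since $\bb$ is not a gradient, there is an indecomposable $\by$ with $(\bb,\by)>0$. Let $\bH$ solve \eqref{H} with $\bg=-\bb$. For every large $P$, the states $(\bD\by,\bH+(\eta-P)\bI)$ with $|\eta|\le C_*+1$ form a compact subset of $\cA$. Let $\cC\subset\cA$ be a compact neighbourhood of it. Put
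\[
\bar\bv:=\frac{\alpha t}{T}\,\by,\qquad\bar\bS-\bar p\bI:=\bH-P\bI+\frac\alpha T\,\cR\by+\bB[\bar\bv].
\]
This is a process with confining pressure $P$. For small $\alpha>0$ and $|\eta|\le1$ we have $\bar z+(\bO,\eta\bI)\in\cC_{\alpha,1}$ in $Q$. Propositions~\ref{geom}(c) and~\ref{ci}, with $O_1=Q$, complete the proof. \qed

\section{Proof of Theorem \ref{thm2}}
For $F(d,e)=\mu e$, condition \eqref{close} holds for all $R$ and $\delta$.

\step1{Proof of {\rm(i)}.} If $\bD\bar\bv\equiv\bO$, the process is itself a solution. Otherwise let $O:=Q\cap\{\bD\bar\bv\ne\bO\}$. The function $\bar s:=\bar\bS:\bD\bar\bv/|\bD\bar\bv|$ is continuous and positive in $O$. Cover $O$, up to a null set, by disjoint open cubes $O_i\Subset O$ on which $\sup\bar s\le2\inf\bar s$.

By \eqref{strict}, there is $\eta_0>0$ such that the stress component of $\bar z+(\bO,\eta\bI)$ lies in $\cY$ throughout $\overline Q$ for $|\eta|\le\eta_0$. Over $\overline{O_i}$ these states form a compact subset of $\cA$. Proposition~\ref{geom}(b) gives \eqref{margin}, with $M_i$ independent of $i$ and $\kappa_i:=c_0\inf_{O_i}\bar s$. Moreover,
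\[
\sum_i\frac1{\kappa_i}\int_{O_i}\bar\bS:\bD\bar\bv\le\frac2{c_0}\int_Q|\bD\bar\bv| .
\]
Proposition~\ref{ci} yields infinitely many solutions for each $\ve=1/k$, $k\ge2$. Their stresses are uniformly bounded, so convergence in $W^{-1,2}(Q)$ implies \eqref{conv}.

Conversely, assume \eqref{conv}. The inequality $|\bS^k|\le\mu(p^k-\pf[\bv^k])$ passes to the limit by convexity and \eqref{pfest}. The left-hand side of \eqref{energy} converges, so $\bS^k:\bD\bv^k\to\bar\bS:\bD\bar\bv$ in distributions. Hence $\bar\bS:\bD\bar\bv\ge0$.

\step2{Proof of {\rm(ii)}.} Consider the Navier--Stokes equations with viscosity $\bar\nu$, force $\bb$, initial velocity $\bv_0$ and no-slip or periodic conditions. The substitution $\bar\bv(t)=\bar\nu\bu(\bar\nu t)$ gives unit viscosity, the datum $\bv_0/\bar\nu$ and a force of size $O(\bar\nu^{-2})$, uniformly in time.

The Stokes semigroup decays exponentially. For large $\bar\nu$, the small-data theory in $L^4$ (see \cite{GM}) therefore gives a solution $\bar\bv\in C([0,T];W^{2,4})$ with pressure $\pi\in C([0,T];W^{1,4})$, $\langle\pi\rangle=0$. The triple $(\bar\bv,\pi+P,2\bar\nu\bD\bar\bv)$ is a classical process. It satisfies \eqref{strict} for all large $P$, and Step~1 applies.

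\step3{Proof of {\rm(iii)}.} One inclusion follows from \eqref{globalenergy}, and the case $\bv_0=\boldsymbol0$ follows from \eqref{rest}. Let $\bv_0\ne\boldsymbol0$, let $\bu$ belong to the stated set, and let $\ve>0$. Take $\by$ from Proposition~\ref{motion}(c), with $[0,T]$ in place of $[0,1]$. Choose a smooth $r>0$ with $r'<0$, $r(0)=\|\bv_0\|_2$ and $|r-\|\bu\|_2|\le\ve$. Then $\bar\bv:=r\by/\|\by\|_2$ satisfies $\bar\bv(0)=\bv_0$ and $\|\bar\bv-\bu\|_2\le3\ve$.

On each $J_i$, the field $\bg:=\pa_t\bar\bv+\diver(\bar\bv\otimes\bar\bv)$ has $(\bg,\bar\bv)=rr'<0$. So \eqref{H} has a continuous solution $\bH$. Put $\bar\bS-\bar p\bI:=\bH-m_i\bI$. For large $m_i$, the states $\bar z+(\bO,\eta\bI)$ with $|\eta|\le1$ lie in a compact subset of $\cA$ on the corresponding slab. Propositions~\ref{geom}(b) and~\ref{ci} give weak solutions arbitrarily close to $\bar\bv$. \qed

\section{Proof of Theorem \ref{thm3}}
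\step1{A pointwise inequality.} Let $(\bv,p,\bS)$ be the solution in (i), and let $(\tilde\bv,\tilde p,\tilde\bS)$ be another one with the same data. Brackets denote differences, for example $[\bS]=\tilde\bS-\bS$. Put
\[
s:=|\bS|,\qquad\tau:=\mu(p-\pf),\qquad\omega:=\nu|\bD\bv|=(s-\tau)^+,
\]
and use the same notation with tildes. With $\varrho:=\gamma/(\gamma+\mu)$, the hypothesis says that $\omega\ge\varrho s$; in particular $\omega=s-\tau$. The condition $\gamma>\gamma_*$ is equivalent to $1-\varrho<c_*$, that is, to
\begin{equation}\label{rho}
\tfrac23\mu^2<\varrho(2-\varrho).
\end{equation}
Let $\vartheta$ be the angle between $\bS$ and $\tilde\bS$, chosen arbitrarily if $\tilde\bS=\bO$. Then
\[
\nu[\bS]:[\bD\bv]-\tfrac\varrho2|[\bS]|^2=[s][\omega]-\tfrac\varrho2[s]^2+(1-\cos\vartheta)(\tilde s\omega+s\tilde\omega-\varrho s\tilde s).
\]
The last term is non-negative. If $\tilde\omega=0$ and $\tilde s\le s$, the first two terms equal $(s-\tilde s)(\omega-\frac\varrho2(s-\tilde s))\ge0$.

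In all other cases $[s][\omega]\ge[s]^2-[s][\tau]$. Indeed, $[\omega]=[s]-[\tau]$ if $\tilde\omega>0$, while $[\omega]\ge[s]-[\tau]$ and $[s]>0$ otherwise. Young's inequality now gives, in every case,
\begin{equation}\label{pointwise}
\nu[\bS]:[\bD\bv]\ge\frac\varrho2|[\bS]|^2-\frac{\mu^2}{2(2-\varrho)}\,|[p-\pf]|^2 .
\end{equation}

\step2{Proof of {\rm(i)}.} Taking the divergence of \eqref{mom}, we find $\Delta[p]=\diver\diver[\bS-\bv\otimes\bv]$. Also $\langle[p]\rangle=0$. For traceless $\bM$ and $|\bxi|=1$ one has $|\bM:\bxi\otimes\bxi|\le\sqrt{2/3}\,|\bM|$. Plancherel's theorem and the boundedness of the velocities thus yield
\[
\|[p]\|_2\le\sqrt{2/3}\,\|[\bS]\|_2+C\|[\bv]\|_2 .
\]
Together with \eqref{rho} and \eqref{pointwise}, this gives $c>0$ such that
\[
\int_\Omega[\bS]:[\bD\bv]\ge c\|[\bS]\|_2^2-C\bigl(\|[\bv]\|_2^2+\|[\pf]\|_2^2\bigr).
\]
By Korn's inequality, $[\bv]$ is an admissible test function in the difference of the momentum equations. The convective term contributes at most $\|\bD\bv\|_\infty\|[\bv]\|_2^2$. Testing the difference of the equations \eqref{pore} by $[\pf]$ gives $\frac d{dt}\|[\pf]\|_2^2\le C\|[\bv]\|_2^2$. Hence
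\[
\frac d{dt}\bigl(\|[\bv]\|_2^2+\|[\pf]\|_2^2\bigr)+2c\|[\bS]\|_2^2\le C\bigl(\|[\bv]\|_2^2+\|[\pf]\|_2^2\bigr).
\]
By Gronwall's lemma, all the differences vanish.

\step3{Proof of {\rm(ii)}.} For these data $\pf[\bv]=0$ for every $\bv$. Put
\[
\bh:=\sqrt2(\cos x_3,\sin x_3,0),\qquad\ba:=(-\sin x_3,\cos x_3,0),\qquad\bn:=(0,0,1).
\]
Then $\bD\bh=\bE:=\sqrt2\,\ba\odot\bn$ and $\diver\bE=-\bh/2$, while $\bh\otimes\bh$ and $\ba\otimes\ba$ are divergence-free. So the stated flow is a solution, with $\bS=(\mu P+\nu d)\bE$ while it moves. Uniqueness for $T\le t_*$ follows by applying (i) on shorter intervals.

Let $T>t_*$, and fix $t_1\in(t_*,T)$ with $d(t_1)>0$. Put $\beta:=\mu^2P/c_*^2$. For $0\le d\le d(t_1)$ we have
\[
(\mu P+\nu d)^2<\mu^2P^2/c_*^2=\mu^2\bigl(P+\tfrac23\beta\bigr)^2-\tfrac23\beta^2 .
\]
By \eqref{arch}, the tensors
\begin{equation}\label{limits}
(\mu P+\nu d)\bE-P\bI-\beta(\bI-\bm\otimes\bm),\qquad\bm\in\{\bn,\ba\},
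\end{equation}
therefore lie in a compact subset of $\cY$. For small $\theta>0$, $|\eta|\le\theta^2$ and $0<d\le d(t_1)$, define
\begin{gather*}
d_0:=\frac d{(1-\theta)^2},\qquad e_0:=P-\tfrac43\theta\beta,\qquad s(d):=\mu e_0+\nu d_0,\qquad\bT_0:=s(d)\bE-e_0\bI,\\
\bT_1:=\bT_0-(\theta\beta-\eta)(\bI-\bn\otimes\bn),\qquad\bT_2:=\bT_1-\theta\beta(\bI-\ba\otimes\ba)+\eta\,\bn\otimes\bn .
\end{gather*}
Then $(d_0\bE,\bT_0)\in\cK$, and the two increments belong to $\cL_{\bn}$ and $\cL_{\ba}$. With $\theta_1=\theta_2=\theta$, the tensors $\bY_1,\bY_2$ in \eqref{chain} converge to those in \eqref{limits} as $\theta\to0$, uniformly in $d$, $\eta$ and $x_3$.

Fix $\theta$ small. We obtain chains with $R,M,\kappa$ independent of $d$, $\eta$ and $x_3$. Their end points are $(d\,\bE,\bar\bT(d)+\eta\bI)$, where
\[
\bar\bT(d):=s(d)\bE-e_0\bI-\theta\beta(2\bI-\bn\otimes\bn-\ba\otimes\ba).
\]
Note that $e(\bar\bT)=P$ and $\diver\bar\bT=-s(d)\bh/2$.

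Solve $2\bar d'=-s(\bar d)$ with $\bar d(t_1)=d(t_1)$. While $\bar d>0$, put $\bar\bv:=\bar d\,\bh$ and $\bar\bS-\bar p\bI:=\bar\bT(\bar d)$; afterwards use the state of rest with stress $-P\bI$. Proposition~\ref{ci} applies on the time interval $(t_1,T)$, with $\eta_0=\theta^2$ and with $O_1$ the slab where $\bar d>0$. It gives infinitely many bounded continuations of the flow beyond $t_1$, all with confining pressure $P$. \qed

\begin{rem}
In terms of the ratio $\varrho=\nu|\bD\bv|/|\bS|$, uniqueness is lost at $\varrho=1-c_*$. For the linearized law, the computation of Step~1 gives $\nu[\bS]:[\bD\bv]\ge k|[\bS]|^2-\frac{\mu^2}{4(1-k)}|[p-\pf]|^2$ with $k=\min\{\varrho,\frac12\}$. So the principal part of the linearization damps all plane waves as long as $\varrho>(1-c_*)/2$. The flow in (ii) thus branches while it still passes the linear well-posedness test.
\end{rem}

\section{Appendix}
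\subsection*{Proof of Proposition \ref{motion}}\mbox{}

\step1{Proof of {\rm(a)}.} The trace condition can be met by adding a constant multiple of $\bI$. Suppose that the other two conditions cannot be met. Then the affine space
\[
\{(\cR\bg+\bH_0):\bD\by\ :\ \bH_0\text{ smooth, symmetric, }\diver\bH_0=\boldsymbol0\}
\]
misses the open cone of positive functions in $C(\Omega)$. By the Hahn--Banach theorem there is a nonzero measure $\lambda\ge0$ with
\[
\int\cR\bg:\bD\by\,d\lambda\le0,\qquad\int\bH_0:\bD\by\,d\lambda=0\quad\text{for all such }\bH_0 .
\]
The choice $\bH_0=\inc\Phi$ gives $\inc(\lambda\,\bD\by)=\bO$. So $\lambda$ is a positive multiple of the Lebesgue measure. This contradicts $\int_\Omega\cR\bg:\bD\by=-(\bg,\by)>0$.

\step2{An algebraic obstruction.} Let $\lambda$ be a smooth function with $\inc(\lambda\,\bD\by)=\bO$ near a point $x$. Since $\inc\bD\by=\bO$, this equation and its first derivatives at $x$ form a homogeneous linear system for the derivatives of $\lambda$ of orders one to three. Its coefficients depend linearly on the $3$-jet $j^3\by(x)$. Let $\Pi(j^3\by(x))$ be the sum of the squares of the maximal minors. If $\Pi\ne0$, then $\nabla\lambda(x)=\boldsymbol0$.

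We check that the polynomial $\Pi$ does not vanish identically on solenoidal jets. At $x=0$ take
\[
\by=\bigl(a_1x_1+\tfrac23x_2^3,\ a_2x_2+\tfrac23x_3^3,\ a_3x_3+\tfrac23x_1^3\bigr),\qquad(a_1,a_2,a_3)=(1,1,-2).
\]
Subscripts on $\lambda$ denote derivatives. For cyclic $(i,j,k)$, and up to $O(|x|^2)$, the six equations are
\[
a_i\lambda_{jj}+a_j\lambda_{ii}=4x_j\lambda_i,\qquad a_i\lambda_{jk}=2x_i\lambda_j .
\]
At the origin they give $\nabla^2\lambda=\bO$. Differentiating the second family in $x_j$ and $x_k$ shows that $\lambda_{llm}(0)=0$ for $l\ne m$. Differentiating the first family in $x_i$ then gives $\lambda_{iii}(0)=0$, and differentiating it in $x_j$ gives $\lambda_i(0)=0$. Finally, differentiating the second family in $x_i$ gives $\lambda_{123}(0)=0$. The system is injective, so $\Pi\ne0$ at this jet.

\step3{A criterion for indecomposability.} Put $\bxi:=\nabla\det\bD\by$ and
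\[
Z:=\{x:\ \det\bD\by=0,\ \bJ_{\bxi}\,\bD\by\,\bJ_{\bxi}^T=\bO\}.
\]
We embed $\Omega$ in $\mathbb R^6$ by the functions $\cos x_i,\sin x_i$, so that $Z$ is a real algebraic set. We claim that $\by$ is indecomposable if
\begin{equation}\label{generic}
\bD\by\text{ has no zeros},\qquad\Pi(j^3\by)\not\equiv0,\qquad\dim Z\le1 .
\end{equation}

For a nonzero vector $\bn$, the identity $\bJ_{\bn}\bD\bJ_{\bn}^T=\bO$ holds exactly when $\bD=\ba\odot\bn$ for some $\ba$, and this forces $\det\bD=0$. The operator $\lambda\mapsto\inc(\lambda\,\bD\by)$ therefore has an injective symbol on $\{\det\bD\by\ne0\}$. A measure $\lambda$ in its kernel is smooth there. By analyticity, $\Pi(j^3\by)\ne0$ on a dense set. So $\lambda$ is locally constant on $\{\det\bD\by\ne0\}$, by Step~2.

Near a point outside $Z$ where $\det\bD\by=0$, this zero set is an analytic surface. It is non-characteristic for at least one of the six scalar equations, whose coefficients are analytic. For a suitable constant $c$, the solution $\lambda-c$ vanishes on one side of the surface. By Holmgren's theorem for distributions \cite[Theorem 8.6.5]{Hor}, it vanishes near the point. Hence $\lambda$ is constant on the connected open set $\Omega\setminus Z$.

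By Saint-Venant's theorem, $\lambda\,\bD\by$ is locally the symmetric gradient of a field of bounded deformation \cite{Tem}. Such a measure does not charge sets of zero two-dimensional Hausdorff measure \cite{ACD}. Since $\bD\by$ has no zeros, $|\lambda|(Z)=0$. The claim follows.

\step4{Proof of {\rm(b)}.} Fix two distinct points $x^1,x^2$. A solenoidal polynomial is locally a curl and can be cut off, and trigonometric polynomials are dense in $C^3$. So for large $N$, the elements of $X_N$ realize all pairs of solenoidal $3$-jets at $x^1$ and $x^2$. By translation they realize all such jets at any single point.

Let $n:=\dim X_N$. Using the dimension theory of semialgebraic sets \cite{BCR}, we show that \eqref{generic} fails only within a semialgebraic set of dimension at most $n-2$.

The equation $\bD\by(x)=\bO$ consists of five independent conditions, and $x$ has three coordinates. The first property thus fails on a set of dimension at most $n-2$. If the second fails, then $\Pi(j^3\by(x^1))=\Pi(j^3\by(x^2))=0$. These are two nontrivial polynomial conditions on independent variables.

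For the third property, fix $x$ and suppose $\bD\by(x)\ne\bO$. The condition $\det\bD\by(x)=0$ has codimension one, and it means that $\bD\by(x)=d\sqrt2\,\ba\odot\bn$. With the constant vector $\bm:=\ba\times\bn$ we then have
\[
\bxi(x)=-\tfrac12d^2\,\nabla(\bm\cdot\bD\by\,\bm)(x).
\]
As the second derivatives of a solenoidal field vary, this linear expression takes every value in $\mathbb R^3$. The point $x$ belongs to $Z$ only if $\bxi(x)$ is a multiple of $\ba$ or of $\bn$, which imposes two more conditions. Hence the set of pairs $(\by,x)$ with $\bD\by(x)\ne\bO$ and $x\in Z$ has dimension at most $n+3-3=n$. The fields $\by$ over which its fibre has dimension at least two form a set of dimension at most $n-2$.

The exceptional set is therefore null. So is the cone over it with vertex at any given $\by$, which has dimension at most $n-1$. This proves (b).

\step5{Proof of {\rm(c)}.} Choose the points $\sigma_i$ so that $\bu$ oscillates by at most $\ve/2$ on each $J_i$. Using (b), and increasing $N$ when necessary, choose successively indecomposable fields $\by_i$ with $\|\by_i-\bu(\sigma_i)\|_2\le2^{-i-1}\ve$, such that the segments $[\by_{i-1},\by_i]$ consist of indecomposable fields. Affine interpolation gives the curve $\by$.

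For $\sigma'\in J_i$, let $\bH_{\sigma'}$ solve \eqref{H} at the parameter $\sigma'$. Then $\bH_{\sigma'}+\cR(\bg(\sigma)-\bg(\sigma'))$ solves \eqref{H} for all $\sigma$ near $\sigma'$. The conditions \eqref{H} are convex in $\bH$, so a finite partition of unity on $J_i$ yields a continuous solution. \qed

\end{document}
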